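\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\shom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
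\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\begin{center}
{\Large\bf The Moduli of Lange's Vector Bundle on ${\bf P_1\times P_3}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}

\noindent{\bf Introduction:}
Let $P=\Pe_1\times\Pe_3$ over $\C$, with projections $p,q$ and hyperplane
classes $h_1,h_3$. Abelian surfaces in $P$ were studied by Hulek [Hu] and
Lange [L1]; see Sankaran [S] for other toric fourfolds. In [L2] Lange applied
the Serre construction to them and obtained an analogue of the
Horrocks--Mumford bundle, a rank--2 bundle $\ce$ with
\begin{equation}\label{chern}
c_1(\ce)=2h_1+4h_3,\qquad c_2(\ce)=8h_1h_3+6h_3^2 .
\end{equation}
He proved that $\ce$ is stable with respect to $\co_P(1,1)$, found its jumping
lines, and showed that a twist of $\ce$ has a section vanishing on a double
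structure on $\Pe_1\times\Pe_1$. He asked for the cohomology (above all
$h^0(\ce)$), the symmetries and the moduli of $\ce$, for other constructions,
for the degenerations of the abelian surfaces, and for further rank--2 bundles
on $P$. We know of no later work on these questions.

For the Horrocks--Mumford bundle the moduli problem is solved by the uniqueness
theorem of Decker and Schreyer [DS]. Our main result is the corresponding
theorem on $P$. To each pair $(\vp,\psi)$ of binary quartics, $\vp$ having four
distinct roots, we attach a bundle $\ce_{\vp,\psi}$ by an explicit monad.

\begin{thm}
Let $\ce$ be a rank--$2$ bundle on $P$ with Chern classes \eqref{chern} and
$H^0(\ce(-1,-2))=0$; the latter holds if $\ce$ is stable for some polarization.
Then $\ce\simeq\ce_{\vp,\psi}$ in suitable coordinates on $\Pe_3$. The moduli
space of $\co_P(1,1)$--stable bundles with these Chern classes is smooth,
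irreducible and rational of dimension $21$. It is an open subset of a
$\Pe_9$--bundle over an open subset of the Grassmannian of planes in $\C^8$.
\end{thm}

In contrast to the case of $\Pe_4$, the general bundle has no sections, and its
vertical jumping lines are parametrized by a Kummer surface. Lange's bundles
form a locus of codimension 2.

\begin{thm}
Up to $\Aut(P)$, the bundles of Theorem A having a section which vanishes on an
abelian surface are exactly the bundles $\ce_\vp:=\ce_{\vp,\vp}$. They satisfy
$h^0(\ce_\vp)=3$ and $h^1(\ce_\vp)=9$, and the cohomology of all their twists is
given by Proposition~\ref{table}. The symmetry group of $\ce_\vp$ in $\Aut(P)$
has order $32$ if $\vp$ is harmonic, has order $48$ if $\vp$ is equianharmonic,
and is $(\Z/2\Z)^4$ otherwise.
\end{thm}

The construction works for binary forms of any degree $d\ge3$.

\begin{thm}
For every $d\ge3$ the moduli space of $\co_P(1,3)$--stable rank--$2$ bundles
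with $c_1=(d+2)h_1+(4-d)h_3$ and $c_2=4h_1h_3+2h_3^2$ contains a smooth rational
open subset of dimension
$$11+(d+1)\Bigl(1+\tbinom{d-1}{3}\Bigr),$$
whose members are indecomposable on every fibre of $p$.
\end{thm}

The double structures which we use are those of Ferrand (see [H]); their role
for $d=4$ was discovered in [L2, \S5]. On a single $\Pe_3$ our monads are those
of the generalized null correlation bundles studied by Ein [E]. What has to be
done is to fit them into a family over the whole of $\Pe_1$.

\medskip\noindent
Section 1 gives the construction and Section 2 the proof of Theorem C. Theorem A
is proved in Section 3. Section 4 treats the jumping lines and Section 5 the
cohomology. In Section 6 we describe the zero schemes of the sections and
complete the proof of Theorem B. Section 7 lists what remains open.

Stability means slope stability. We write $\co$ for $\co_P$ and
$S=\bigoplus S_j$ for the coordinate ring of $\Pe_3$. We often use that
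$H^2(\co(i,j))=0$ for all $i,j$, and that $H^1(\co(i,j))=0$ unless $i\le-2$ and
$j\ge0$.

\section{The bundle of a binary form}

Let $V$ and $W$ be two copies of $\C^2$ with the standard form $\wedge$. Write
$v=(s,t)$ for the points of $\Pe_1=\Pe(V)$, and regard the points of $\Pe_3$ as
matrices $A\in\Hom(V,W)$ with columns $x,y$. Put
$$a=Av=sx+ty,\qquad Q=\det A,\qquad Z=\{a=0\}\subset P .$$
On $U_+=\{s\ne0\}$, $U_-=\{t\neq0\}$ and their intersection put
$$b_+=y/s,\qquad b_-=-x/t,\qquad \tau=1/(st).$$
Then $b_+=b_-+\tau a$ and $a\wedge b_\pm=Q$. On $Z$ the $b_\pm$ glue to a
nowhere vanishing vector $b$, and $(v,b)$ is an isomorphism
$Z\ra\Pe(V)\times\Pe(W)$ under which
$$\co_Z(i,j)=\co_{\Pe(V)}(i+j)\boxtimes\co_{\Pe(W)}(j).$$

Fix $d\ge3$. View $S^2W^*$ as the space of symmetric maps $W\ra W^*$, put
$a^\perp=a\wedge\cdot\,$, and consider
$$\alpha:S^2W^*\otimes\co(-d,d-2)\ra W^*\otimes\co(1-d,d-1),\qquad H\mapsto Ha .$$
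For $\vp\in S^dW^*$ and a section $\chi$ of $\co(-d-2,d-4)$ over $U_+\cap U_-$
define
\begin{equation}\label{cocycle}
H=\int_0^\tau\Hess\vp\,(b_-+ra)\,dr+\chi\,a^\perp\otimes a^\perp .
\end{equation}
This is a \v Cech cocycle with values in the source of $\alpha$, and
\begin{equation}\label{grad}
Ha=\nabla\vp(b_+)-\nabla\vp(b_-).
\end{equation}
For $f=(f_1,f_2)\in W^*\otimes S^{d-1}W^*$ put
$\curl f=\partial_2f_1-\partial_1f_2$.

\begin{lem}\label{kd}
$H^1(\alpha)$ is surjective, and $(\vp,[\chi])\mapsto[H]$ is an isomorphism of
$S^dW^*\oplus H^1(\co(-d-2,d-4))$ onto its kernel $K_d$. In particular
$\dim K_d=(d+1)(1+\binom{d-1}{3})$.
\end{lem}

\begin{proof}
The image of $\alpha$ is locally generated by $(a_1,0),(a_2,a_1),(0,a_2)$. So
$\ker\alpha=\co(-d-2,d-4)\cdot a^\perp\otimes a^\perp$, and the cokernel $\cc$
is an extension
$$0\ra\co_Z(-d,d-2)\ra\cc\ra W^*\otimes\co_Z(1-d,d-1)\ra0 .$$
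The only cohomology of the left term is $H^1=\tau\cdot S^{d-2}W^*$, and that of
the right term is $H^0=W^*\otimes S^{d-1}W^*$. Lifting $f$ to $f(b_\pm)$ one sees
that the connecting map is $f\mapsto\tau\curl f$. It is surjective, and its
kernel consists of the gradients. Hence $H^1(\cc)=0$ and
$H^0(\cc)=S^dW^*$. As $H^2(\ker\alpha)=0$ and the target of $\alpha$ has no
sections, $H^1(\alpha)$ is surjective and
$$0\ra H^1(\ker\alpha)\ra K_d\ra H^0(\cc)\ra0$$
is exact. By \eqref{grad} the class $[H]$ maps to $\vp$.
\end{proof}

If $f_1,f_2$ have no common zero, let $Y_f$ be the double structure on $Z$ with
ideal $I_Z^2+(f(b_\pm)(a))$. It is locally a complete intersection, and for
$Y=Y_f$ we have
\begin{equation}\label{ideal}
I_Y/I_Z^2=\co_Z(d-2,-d),\qquad \cl:=I_Z/I_Y=\co_Z(-d,d-2).
\end{equation}
In particular $H^0(\co_Y)=\C$, and
\begin{equation}\label{quadrics}
p_*I_Y(0,j)=0\ \ (j\le1),\qquad p_*I_Y(0,2)=S^2W^*\otimes\co_{\Pe_1}(-2),
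\end{equation}
the latter being generated by $a_1^2,a_1a_2,a_2^2$.

Let $\kappa=[H]\in K_d$, and assume from now on that {\it $\vp$ has $d$ distinct
roots}. Glue two copies of $W\otimes\co(1,1)\oplus W^*\otimes\co(1-d,d-1)$ over
$U_-$ and $U_+$ by $(u,\gamma)\mapsto(u,\gamma+Hu)$. We get an extension
\begin{equation}\label{B}
0\ra W^*\otimes\co(1-d,d-1)\ra\cb\ra W\otimes\co(1,1)\ra0 .
\end{equation}
Since $H$ is symmetric, $\gamma'(u)-\gamma(u')$ is a symplectic form on $\cb$
with values in $\co(2-d,d)$. By \eqref{grad}, $\ve=(a,\nabla\vp(b_\pm))$ is a
global section. It has no zeros, because $\nabla\vp(b)\ne0$ on $Z$. So we have a
monad
\begin{equation}\label{monad}
\co\stackrel{\ve}{\longrightarrow}\cb\longrightarrow\co(2-d,d)
\end{equation}
and a rank--2 bundle $\cg_\kappa:=(\ve^\perp/\ve)(d,2-d)$. The pair
$\sigma=(0,a^\perp)$ is a section of $\cg_\kappa$. Its zero scheme is given by
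the $2\times2$--minors of $(\sigma,\ve)$, so it is $Y=Y_{\nabla\vp}$. Thus
\begin{equation}\label{serre}
0\ra\co\stackrel{\sigma}{\ra}\cg_\kappa\ra I_Y(d+2,4-d)\ra0
\end{equation}
is exact, $h^0(\cg_\kappa)=1$, and $c_2(\cg_\kappa)=2[Z]=4h_1h_3+2h_3^2$.

\begin{prop}\label{double}
{\rm(a)} If a rank--$2$ bundle with determinant $\co(d+2,4-d)$ has a section
with zero scheme $Y_f$, then $f$ is a gradient and the bundle is one of the
$\cg_\kappa$.

\noindent{\rm(b)} $\cg_\kappa\simeq\cg_{\kappa'}$ if and only if $\kappa$ and
$\kappa'$ are proportional.
\end{prop}

\begin{proof}
Put $Y=Y_f$ and define $n(b)\in W$ by $f(b)=n(b)\wedge\cdot\,$. Near a point of
$Z\cap U_\pm$ choose $l\in W^*$ with $l(n(b))\ne0$ and put
$$g_\pm=f(b_\pm)(a),\qquad z_\pm=l(a)/l(n(b_\pm)).$$
Then $I_Z=(g_\pm,z_\pm)$ and $I_Y=(g_\pm,z_\pm^2)$, and $z_\pm$ is independent of
$l$ modulo $g_\pm$. Hence $\delta_\pm=g_\pm\wedge z_\pm^2$ is a well defined
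generator of $\det(I_Y/I_Y^2)(d+2,4-d)$ on $Y\cap U_\pm$.

We compare $\delta_+$ with $\delta_-$. Write $g,z,n$ for $g_-,z_-,n(b_-)$. Then
$a=zn+gn'$ with $l(n')=0$ and $n\wedge n'=1$. With
$J(u,u')=\sum u_iu'_j\,\partial_jf_i(b_-)$, Taylor's formula gives
$$g_+\equiv g+\tau J(a,a)\bmod I_Z^3,\qquad
z/z_+=f(b_+)(n')\equiv1+\tau zJ(n',n)\bmod I_Y .$$
Therefore, on $Y\cap U_+\cap U_-$,
\begin{align*}
\delta_+/\delta_-&=\bigl(1+\tau z(J(n,n')+J(n',n))\bigr)\bigl(1-2\tau zJ(n',n)\bigr)\\
&=1+\tau z\,(\curl f)(b).
\end{align*}
Under the assumption of (a) this is a quotient of units on $Y\cap U_\pm$. On $Z$
these units glue to a constant, which we may take to be 1. So $\tau\curl f$ is
zero in $H^1(\cl)=\tau\cdot S^{d-2}W^*$, and $f=\nabla\vp$.

Now consider the exact sequence
$$0\ra H^1(\co(-d-2,d-4))\ra\Ext^1(I_Y(d+2,4-d),\co)\ra H^0(\co_Y)=\C .$$
The locally free extensions are those with nonzero image in $\C$. Adding
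$\chi\,a^\perp\otimes a^\perp$ to $H$ reglues $\cg_\kappa$ by
$e\mapsto e+\chi\,(e\wedge\sigma)\,\sigma$, so it adds $\pm[\chi]$ to the class
of \eqref{serre}. Hence for fixed $\vp$ we obtain every locally free extension,
up to a scalar, exactly once. This proves (a). It also proves the necessity in
(b), since $\cg_\kappa$ determines $\sigma$ up to a scalar, $Y$ determines $\vp$
up to a scalar, and $(u,\gamma)\mapsto(u,\lambda\gamma)$ induces
$\cg_\kappa\simeq\cg_{\lambda\kappa}$. The last fact is the sufficiency.
\end{proof}

\section{Stability and deformations}

\begin{prop}\label{stable}
$\cg_\kappa$ is stable with respect to $\co(1,3)$. For $d=4$ it is also stable
with respect to $\co(1,1)$.
\end{prop}

\begin{proof}
If $H^0(I_Y(i,j))\ne0$, then $j\ge2$ and $i+j\ge4$. Indeed, by \eqref{quadrics}
only $(i,j)=(0,3)$ has to be excluded. A cubic in $I_Y$ is $Q$ times a linear
form. But $Q=a\wedge b$ is not in $I_Y$ at the points of $Z$ with $\vp(b)\ne0$,
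and no nonzero linear form vanishes on $Z$.

By \eqref{serre} a subsheaf $\co(i,j)\subset\cg_\kappa$ therefore satisfies
either $i,j\le0$, or $i+j\le2$ and $j\le2-d$. Stability with respect to
$\co(1,3)$ means $i+j<3$. For $d=4$, stability with respect to $\co(1,1)$ means
$i+3j<3$.
\end{proof}

\begin{lem}\label{tangent}
$h^1(\mathcal{E}nd\,\cg_\kappa)\le\dim K_d+11$.
\end{lem}

\begin{proof}
As $H^1(\co)=0$, it suffices to treat the sheaf of traceless endomorphisms,
which has no sections by stability. It is the cohomology of the twisted symmetric
square of \eqref{monad},
$$\cb(d-2,-d)\ra (S^2\cb)(d-2,-d)\oplus\co\ra\cb ,$$
placed in degrees $-1,0,1$. This contains the two--term complex $\alpha$ in
degrees $0,1$, whose only hypercohomology is $K_d$ in degree 1 by
Lemma~\ref{kd}. By \eqref{B} the terms of the quotient complex $D$ are filtered
with the following factors:
$$\begin{array}{ll}
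\text{degree }-1:& \co(-1,-1)^{\oplus2},\ \co(d-1,1-d)^{\oplus2},\\
\text{degree }0:& \co^{\oplus5},\ \co(d,2-d)^{\oplus3},\\
\text{degree }1:& \co(1,1)^{\oplus2}.
\end{array}$$
Their cohomology has dimension 0 in negative total degree, 5 in total degree 0
and 16 in total degree 1. So $h^1(D)-h^0(D)\le11$, and the long exact sequence
gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem C]
The translates of $Z$ under $\Aut(P)$ correspond to the pencils of forms
$sx_i+ty_i$ with $x_1,x_2,y_1,y_2$ independent. These form an open subset $\Omega$
of the 12--dimensional Grassmannian of planes in $H^0(\co(1,1))$. Take for $W^*$
the tautological bundle. By Lemma~\ref{kd} the spaces $K_d$ form a vector bundle
on $\Omega$. Let $M_d$ be the open subset of its projectivization where $\vp$ has
distinct roots. It is smooth and rational of dimension $\dim K_d+11$.

The construction of Section 1 gives a morphism from $M_d$ to the moduli space. It
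is injective by Proposition~\ref{double}(b), since $\cg_\kappa$ determines $Z$.
By Lemma~\ref{tangent} the moduli space is then smooth of dimension $\dim M_d$
along the image, so the morphism is an open immersion.

Finally, a fibre $Y_v$ of $Y$ has $h^0(\co_{Y_v})=d>1$ by \eqref{ideal}. Hence
the restriction of $\cg_\kappa$ to $\{v\}\times\Pe_3$ has $H^1\ne0$ and does not
split.
\end{proof}

\begin{rem}
For $\cg_\kappa$ we have
$$c_1^2-4c_2=-2d(d-2)h_1h_3+((d-4)^2-8)h_3^2.$$
So no twist of $\cg_\kappa$ comes from $\Pe_3$. For a pullback of Lange's bundle
or of the Horrocks--Mumford bundle to $P$ the coefficient of $h_3^2$ is $-8n^2$
or $-15n^2$ with $n\in\Z$. So for $d\ne4$ no twist of $\cg_\kappa$ is such a
pullback either.
\end{rem}

\section{The classification}

For $d=4$ the bundles $\cg_\kappa(-2,2)$ have Chern classes \eqref{chern}. These
are the $\ce_{\vp,\psi}$; the quartic $\psi$ stands for
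$[\chi]\in H^1(\co(-6,0))$ and will be normalized in Section 4.

Let $\ce$ be as in Theorem A and $\cf=\ce(-1,-2)$. Then
$$c_1(\cf)=0,\qquad c_2(\cf)=4h_1h_3+2h_3^2,\qquad H^0(\cf)=0,$$
and Riemann--Roch gives
\begin{equation}\label{rr}
\chi(\cf(0,j))=\tfrac13(j^3-19j)-8,\qquad\text{in particular }\chi(\cf(0,-2))=2 .
\end{equation}
Put $\cf_v=\cf|\{v\}\times\Pe_3$ and $r(v)=\max\{r\mid H^0(\cf_v(-r))\ne0\}$. The
main point is to show that $r(v)=0$ for {\it every} $v$.

\begin{lem}\label{fibres}
Let $C$ be the zero scheme of a nonzero section of $\cf_v(-r(v))$.

\noindent{\rm(a)} If $r(v)=0$, then $C$ is a double line, $h^0(\cf_v)=1$ and
$h^1(\cf_v(-2))=1$.

\noindent{\rm(b)} If $r(v)=1$, then $C$ is a triple line, $h^1(\cf_v(-2))=2$, and
$H^1(\cf_v(-2))=S_1\cdot\eta$ for some $\eta\in H^1(\cf_v(-3))$.
\end{lem}

\begin{proof}
With $r=r(v)$ we have $\deg C=2+r^2$, $\omega_C=\co_C(-4-2r)$, and
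$H^1(\cf_v(j))=H^0(\co_C(j-r))$ for $j<0$. If $\Lambda$ is an integral component
of $C_{red}$, then $\shom(\co_\Lambda,\co_C)=\omega_\Lambda(4+2r)$. This sheaf
has larger Euler characteristic than $\co_\Lambda$, so it does not inject into
$\co_\Lambda$. Hence $C$ is generically nonreduced along every component, and for
$r\le1$ its support is a line $\Lambda$.

In case (a) the nilradical of $\co_C$ is $\omega_\Lambda(4)=\co_\Lambda(2)$. In
case (b) the annihilator of the nilradical is $\omega_\Lambda(6)=\co_\Lambda(4)$,
and the nilradical modulo its annihilator is a line bundle on $\Lambda$. Since
$\chi(\co_C)=9$, the sheaf $\co_C$ is filtered with factors
$\co_\Lambda(4),\co_\Lambda(2),\co_\Lambda$. So
$H^0(\co_C(j))=H^0(\co_\Lambda(4+j))$ for $j\le-3$. The assertions follow.
\end{proof}

Let $\ell\subset\Pe_3$ be a general line and $T=\Pe_1\times\ell$. The fibres of
$q$ are called {\it vertical lines}. The next lemma uses two steps of Langton's
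semistable reduction [La].

\begin{lem}\label{langton}
Suppose $r=r(o)\ge1$ for some $o\in\Pe_1$. Then there is a reflexive subsheaf
$\cn\subset\cf(1,0)$, equal to $\cf(1,0)$ outside $p^{-1}(o)$ and locally free
along $T$, with the following properties.

\noindent{\rm(a)} $\cn(-1,0)|T$ arises from $\cf|T$ by two successive elementary
transformations with quotient $\co_{\{o\}\times\ell}(-r)$. So $c_1(\cn|T)=0$ and
$c_2(\cn|T)=4-2r$.

\noindent{\rm(b)} $\cn$ is nontrivial on some vertical line of $T$.
\end{lem}

\begin{proof}
We have $0\ra\co_{\Pe_3}(r)\ra\cf_o\ra I_C(-r)\ra0$ with a nonempty curve $C$.
Let $\cf'$ be the kernel of $\cf\ra I_C(-r)$. Its fibre $\cf'_o$ is an extension
of $\co_{\Pe_3}(r)$ by $I_C(-r)$, with class
$\xi\in H^1(I_C(-2r))=H^0(\co_C(-2r))$. Thus
$$\cf'_o=\{(f,g)\in\co_{\Pe_3}(r)\oplus\co_{\Pe_3}(-r)\ :\ g|C=\xi f\}.$$
The second projection has image $J(-r)$ for an ideal $J$. As $\xi$ vanishes on
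$C_{red}$, we have $I_C\subset J\subset I_{C_{red}}$. Let $\cf''$ be the kernel
of $\cf'\ra J(-r)$ and $\cn=\cf''(1,0)$. Both kernels are reflexive, because the
quotients are torsion free sheaves on a divisor. Since $\ell\cap C=\emptyset$,
(a) holds.

The sheaf $\cf''_o$ contains $J(-r)$ with torsion free quotient, and $J$ is not
reflexive. So $\cn$ is not locally free. If (b) failed, $\cn$ would be a pullback
over an open subset of $\Pe_3$ containing $\ell$. The complement of this set has
codimension $\ge2$, so by reflexivity $\cn=q^*G$ for a sheaf $G$ on $\Pe_3$.
Restriction to $v\ne o$ gives $G\simeq\cf_v$. Then $\cn$ is locally free, a
contradiction.
\end{proof}

\begin{lem}\label{bound}
$r(v)\le0$ for general $v$, and $r(v)\le1$ for all $v$.
\end{lem}

\begin{proof}
Suppose the general value $\rho$ of $r(v)$ is positive. Then
$p_*\cf(0,-\rho)=\co_{\Pe_1}(i)$, and $i<0$ because $H^0(\cf)=0$. The section of
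$\cf(-i,-\rho)$ vanishes on a surface $\Sigma$ with
$\Sigma\cdot h_3^2=4+2i\rho\ge0$. So $i\rho=-2$ or $-1$.

If $i\rho=-2$, then $q(\Sigma)$ is a curve. Intersect $\Sigma$ with the preimage
of a general plane and take a connected component $\Sigma_0$. It is a Gorenstein
curve supported on a vertical line $\Lambda$, and adjunction gives
$\shom(\co_\Lambda,\co_{\Sigma_0})=\co_\Lambda(2i)$. This negative line bundle
contains the last nonzero power of the ideal of $\Lambda$ in $\Sigma_0$ (possibly
the zeroth). But that power is globally generated, since $\Lambda$ has trivial
conormal bundle. This is a contradiction.

If $i\rho=-1$, the general fibre of $\Sigma$ is a triple line by
Lemma~\ref{fibres}. As $\Sigma\cdot h_3^2=2$ is not divisible by 3, some
component of $\Sigma$ lies in a fibre $p^{-1}(o)$. Hence $r=r(o)\ge2$. Apply
Lemma~\ref{langton}. The map $\co_T(-1,1)\ra\cf|T$ has finitely many zeros. It
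factors through both elementary transformations, since
$\Hom(\co_\ell(1),\co_\ell(-r))=0$. So $\cn(0,-1)|T$ has a section whose zero
scheme has finite length $4-2r\le0$. Then $\cn|T$ is an extension of
$\co_T(0,-1)$ by $\co_T(0,1)$, contradicting Lemma~\ref{langton}(b).

Thus the general $\cf_v$ is semistable, and it is trivial on $\ell$ by the
Grauert--M\"ulich theorem. Suppose $r=r(o)\ge2$ and apply Lemma~\ref{langton}
again. The sheaf $R^1p_*(\cn(0,-1)|T)$ has finite length, equal to $4-2r$ by
Riemann--Roch. So it vanishes, $\cn|T$ is trivial on every line
$\{v\}\times\ell$, and $\cn|T=\co_T(k,0)\oplus\co_T(-k,0)$. By
Lemma~\ref{langton}(b) we may take $k\ge1$. Since $\ell$ is general, $(k,-k)$ is
the generic vertical splitting type. Hence the reflexive sheaf $q_*\cn(-k,0)$ has
rank one, and by base change it has degree 0 on $\ell$. So it is trivial and
$H^0(\cf(1-k,0))\ne0$, a contradiction.
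\end{proof}

\begin{prop}\label{allfibres}
$r(v)=0$ for all $v$.
\end{prop}

\begin{proof}
We use two facts on rank--2 bundles $G$ on $\Pe_3$ with $c_1=0$. The parity of
$h^0(G(-2))+h^1(G(-2))$ is a topological invariant [AR]. If $G$ is stable with
$c_2=2$, then $H^1(G(-2))=0$ [H, \S9]. By Lemmas~\ref{fibres} and \ref{bound} the
invariant of $\cf_v$ is odd exactly if $r(v)=0$. So it remains to exclude the
case that $r(v)\ne0$ for all $v$. Then $\cf_v$ is stable except for finitely many
$v$, and these have $r(v)=1$.

Here $H^0$ and $H^3$ of $\cf_v(-2)$ vanish for all $v$, and all its cohomology
vanishes if $\cf_v$ is stable. Therefore $R^2p_*\cf(0,-2)$ is the only nonzero
direct image, and it has length 2 by \eqref{rr}. Let $o$ be a point of its
support. Then $r(o)=1$, and near $o$ the sheaf is the cokernel of a
$2\times2$--matrix vanishing at $o$. The derivative of this matrix is the
connecting map
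$$\delta:H^1(\cf_o(-2))\ra H^2(\cf_o(-2))$$
of the first order deformation of $\cf_o$ given by $\cf$.

We claim that $\delta=0$. Let $\omega:\cf\otimes\cf\ra\co$ be the symplectic form.
For $u,u'\in H^1(\cf_o(-2))$ put
$[u,u']=\omega(\delta u\cup u')\in H^3(\co_{\Pe_3}(-4))$. The class
$\omega(u\cup u')$ lies in $H^2(\co_{\Pe_3}(-4))=0$, so the Leibniz rule gives
$$[u,u']=\omega(u\cup\delta u')=-[u',u].$$
On the other hand the connecting maps commute with multiplication by
$l,l'\in S_1$, so $[l\eta,l'\eta]=ll'\,\omega(\delta\eta\cup\eta)$. By
Lemma~\ref{fibres}(b) the form is symmetric as well as skew. So it vanishes, and
$\delta=0$ by Serre duality.

Thus the matrix vanishes to second order at $o$, and its cokernel has length at
least 4, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{allfibres}, $p_*\cf=\co_{\Pe_1}(-i)$ commutes with base
change. The section of $\cf(i,0)$ vanishes on a surface $Y$ all of whose fibres
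are double lines. So $Y$ is a Cohen--Macaulay double structure on
$Z'=\Pe(\cs)$, where
$$0\ra\cs\ra\co_{\Pe_1}^{\oplus4}\ra\cq\ra0$$
with $\cs$ and $\cq$ of rank 2. From $2[Z']=c_2(\cf)$ we get $\deg\cq=2$. We now
determine $Z'$ and $Y$; for Lange's bundles compare [L2, 5.2--5.4], where the case
of a cone is excluded by Hulek.

The normal bundle of $Z'$ is $\cq(0,1)$, and
$$I_{Z'}/I_Y=\shom(\co_{Z'},\co_Y)=\omega_{Z'}\otimes\omega_Y^{-1}=\co_{Z'}(2-2i,2).$$
So $Y$ is given by a nowhere vanishing section of $\cq(2-2i,3)$ on $Z'$. The
second Chern class of this bundle is $24+6(2-2i)$. Hence $i=3$, and the bundle is
$\cq(-4,3)$. It has no sections on a vertical line. So $Z'$ contains no vertical
line, that is $\cs=\co_{\Pe_1}(-1)^{\oplus2}$. If
$\cq=\co_{\Pe_1}\oplus\co_{\Pe_1}(2)$, then on $Z'=\Pe_1\times\Pe_1$ the bundle is
a sum of line bundles of bidegrees $(-1,3)$ and $(1,3)$, and every section has
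zeros. Hence $\cq=\co_{\Pe_1}(1)^{\oplus2}$.

It follows that $Z'$ is cut out by two forms $sx_1+ty_1$ and $sx_2+ty_2$. The four
linear forms are independent, as $Z'$ contains no vertical line. In these
coordinates $Z'=Z$, and $Y=Y_f$ for a pair $f$ of binary cubics. By
Proposition~\ref{double}, $\cf(3,0)\simeq\cg_\kappa$ with $\kappa\in K_4$. By
Section 2 the moduli space is therefore $M_4$, and $\dim K_4=10$.
\end{proof}

\section{Jumping lines}

From now on $d=4$. For binary forms of degree $k=2,4$ let $\pr{\ ,\ }$ be the
symmetric pairing with $\pr{(v_0\wedge\cdot\,)^k,g}=g(v_0)$. It satisfies
$\pr{g\circ A,g'\circ A}=Q^k\pr{g,g'}$. Let $\Res$ denote the coefficient of
$1/(st)$. We define $\psi\in S^4V^*$ by
$$\Res(\chi g)=-4\pr{g,\psi}\qquad\text{for all }g\in S^4V^*,$$
and put $\cf=\cg_\kappa(-3,0)$ and $\ce=\ce_{\vp,\psi}=\cf(1,2)$. Thus
\begin{equation}\label{F}
0\ra\co(-3,0)\ra\cf\ra I_Y(3,0)\ra0 .
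\end{equation}

A quartic $\vp$ defines an operator $T_\vp$ on quadratic forms by
$\pr{T_\vp R,R'}=\pr{RR',\vp}$. This is the classical isomorphism of the quartics
with the traceless selfadjoint operators, equivariant for $PGL_2=SO_3$. A quartic
with distinct roots can be put in the form
\begin{equation}\label{normal}
\vp=s^4+6\mu s^2t^2+t^4,\qquad \mu\ne\pm\tfrac13 .
\end{equation}
Then $T_\vp$ has the distinct eigenvalues $m_1=-2\mu$, $m_2=\mu+1$, $m_3=\mu-1$,
with orthonormal eigenvectors
$$R_1=\sqrt{-2}\,st,\qquad R_2=(s^2+t^2)/\sqrt2,\qquad R_3=(s^2-t^2)/\sqrt{-2}.$$
Any of the three eigenvectors can be made proportional to $st$, so we may assume
$\mu\ne0$.

Identify $S^kW$ with $S^kW^*$ by $w\mapsto w\wedge\cdot\,$. For matrices
$A=(x,y)$ and $U=(x',y')$ put
$$\pi_+=xy'-yx'\in S^2W^*,\qquad\pi_-=Av\wedge Uv\in S^2V^* .$$
These are the components of $A\wedge U$ in
$\bigwedge^2\Hom(V,W)\simeq S^2W^*\oplus S^2V^*$. So
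$$\Gamma=\pr{T_\vp\pi_+,\pi_+}-\pr{T_\psi\pi_-,\pi_-}$$
is the equation of a quadratic line complex in $\Pe_3$. Let $\Gamma_A$ be the
quadratic form $U\mapsto\Gamma(A\wedge U)$ on $\Hom(V,W)/\C A$. Define $k(A)\ge0$
by $\cf|\Pe_1\times\{A\}=\co_{\Pe_1}(k(A))\oplus\co_{\Pe_1}(-k(A))$.

\begin{lem}\label{vertical}
{\rm(a)} $k(A)$ is the corank of $\Gamma_A$.

\noindent{\rm(b)} If $Q(A)\ne0$, the class of \eqref{F} on $\Pe_1\times\{A\}$,
viewed as a linear form on $S^4V^*$, is up to a fixed sign
$4\pr{\,\cdot\,,\ Q^{-2}\vp\circ A-\psi}$.

\noindent{\rm(c)} The Pl\"ucker quadric is $\pr{\pi_+,\pi_+}-\pr{\pi_-,\pi_-}$.
\end{lem}

\begin{proof}
On the vertical line, $\cf(-1)$ is the cohomology of \eqref{monad}, so
$k(A)=h^0(\cb)-1$. The connecting map of \eqref{B} is the bilinear form
$\Res H(Uv,U'v)$ on $\Hom(V,W)$. Evaluating the integral \eqref{cocycle} we get
$$H(Uv,Uv)=4\tau\Bigl\langle\Bigl(\frac{x^2}{t^2}-\frac{xy}{st}+\frac{y^2}{s^2}\Bigr)
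(sx'+ty')^2,\ \vp\Bigr\rangle+\chi\,\pi_-^2 .$$
Its residue is $4\pr{\pi_+^2,\vp}-4\pr{\pi_-^2,\psi}=4\Gamma$. This proves (a).

Let $Q(A)\ne0$. Lift $u=Uv$ to sections $(u,\gamma_\pm)$ of $\ve^\perp$ over the
two charts of the line. Their difference is
$(0,\gamma_-+Hu-\gamma_+)=c\,\sigma$, where $c$ represents the product of the
extension class with $\pi_-=a\wedge u$. Evaluate at $u$. As $\gamma_\pm(u)$ have
no residue, the extension class takes the value $\Res H(u,u)=4\Gamma$ on
$\pi_-^2$. Now take $Uv=(v_0\wedge v)Av_0$. Then $\pi_+=(Av_0)^2$ and
$\pi_-=-Q\,(v_0\wedge v)^2$, so $\Gamma=\vp(Av_0)-Q^2\psi(v_0)$. This gives (b).
These matrices $U$ span $\Hom(V,W)/\C A$. Hence $\pi_+\circ A=-Q\pi_-$ for all
$U$, which implies (c).
\end{proof}

The stabilizer of $Z$ in $\Aut(P)$ is the image of $SL(V)\times SL(W)$. The
expression in (b) determines $(\vp,\psi)$. So this group acts on
$K_4=S^4W^*\oplus S^4V^*$ in the natural way.

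\begin{prop}\label{jump}
{\rm(a)} If $T_\vp$ and $T_\psi$ together have six distinct eigenvalues, then
$\{k>0\}$ is the Kummer surface of the curve
$y^2=\det(\lambda-T_\vp)\det(\lambda-T_\psi)$.

\noindent{\rm(b)} If $\psi=\vp$, then $\{k>0\}$ is a tetrahedron. We have $k=3$ at
its vertices and $k=1$ at its other points. The vertices do not lie on $Q=0$.
\end{prop}

\begin{proof}
(a) The eigenvalues are the roots of the discriminant of the pencil spanned by
$\Gamma$ and the Pl\"ucker quadric. So the complex is smooth, and the assertion is
Klein's description of its singular surface [GH, Chapter 6].

(b) With $\xi_i=\pr{\pi_+,R_i}$ and $\eta_i=\pr{\pi_-,R_i}$ the Pl\"ucker quadric is
$\sum(\xi_i^2-\eta_i^2)$, and $\Gamma=\sum m_i(\xi_i^2-\eta_i^2)$. Since
$SL_4\ra SO_6$ is surjective, there are coordinates $z_0,\dots,z_3$ in which
$$\Gamma=m_1p_{01}p_{23}+m_2p_{02}p_{31}+m_3p_{03}p_{12}.$$
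This is Reye's tetrahedral complex. At $A=(1,z_1,z_2,z_3)$ we get
$$\Gamma_A=(m_3-m_2)z_1u_2u_3+(m_1-m_3)z_2u_1u_3+(m_2-m_1)z_3u_1u_2,$$
and similarly in the other charts. This gives the values of $k$. The four elements
of the Klein group fixing $\vp$ satisfy $\vp\circ A=Q^2\vp$. By
Lemma~\ref{vertical}(b) they have $k=3$, so they are the vertices.
\end{proof}

Part (b) agrees with [L2, Proposition 6.3].

\section{Cohomology}

By \eqref{quadrics} and \eqref{F} a section $e$ of $\ce$ is determined by the form
$f\in S^2V^*\otimes S^2W^*$ with $e\wedge\sigma=f(v,a)$. The forms which occur make
up the kernel of the connecting map
$$\partial:S^2V^*\otimes S^2W^*=H^0(I_Y(4,2))\ra H^1(\co(-2,2))=S_2 .$$

\begin{prop}\label{sections}
$H^0(\ce_{\vp,\psi})=\ker(1\otimes T_\vp-T_\psi\otimes1)$. In particular it is
zero unless $T_\vp$ and $T_\psi$ have a common eigenvalue, and $H^0(\ce_\vp)$
consists of the forms
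$$f_c=\sum_{i=1}^3c_iR_i(v)R_i(w),\qquad c\in\C^3 .$$
\end{prop}

\begin{proof}
For quadratic forms $R,R'$ we have
$$\pr{R\cdot(R'\circ A),\vp\circ A}=Q^4\pr{R\circ A^{-1},T_\vp R'}
=Q^2\pr{R,(T_\vp R')\circ A}.$$
So Lemma~\ref{vertical}(b) gives
\begin{equation}\label{partial}
\pm\tfrac14\,\partial(R\otimes R')(A)=\pr{R,(T_\vp R')\circ A}-\pr{T_\psi R,R'\circ A}.
\end{equation}
The map $S^2V^*\otimes S^2W^*\ra S_2$, $R\otimes R'\mapsto\pr{R,R'\circ A}$, is
nonzero and equivariant, hence injective. The assertion follows.
\end{proof}

Serre duality gives $h^\nu(\cf(i,j))=h^{4-\nu}(\cf(-2-i,-4-j))$, so we may assume
$j\ge-2$. Moreover
$$h^\nu(\cf(i,j))=h^0\bigl((R^\nu p_*\cf(0,j))(i)\bigr)
+h^1\bigl((R^{\nu-1}p_*\cf(0,j))(i)\bigr).$$
Hence the next proposition determines all cohomology groups of all twists of
$\ce_\vp$.

\begin{prop}\label{table}
Let $\cf=\ce_\vp(-1,-2)$ and $j\ge-2$. The nonzero higher direct images are
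$$R^1p_*\cf(0,j)=\co_{\Pe_1}(j+1)^{\oplus(3-|j|)}\ \ (|j|\le2),\qquad
R^2p_*\cf(0,-2)=\co_{\Pe_1}(1).$$
The sheaf $p_*\cf(0,j)$ is zero for $j<0$. For $j\ge0$ it is
$\bigoplus_{\nu=0}^3\co_{\Pe_1}(-\nu)^{\oplus n_\nu}$ with
$$\begin{array}{c|cccc}
j&n_0&n_1&n_2&n_3\\ \hline
0&0&0&0&1\\
1&0&0&0&4\\
2&0&3&6&4\\
3&0&16&10&4\\
\ge4&\frac13(j^3-19j)+8&2j^2+8j-22&8&4
\end{array}$$
In particular $h^0(\ce_\vp)=3$ and $h^1(\ce_\vp)=9$.
\end{prop}

\begin{proof}
Apply $p_*$ to \eqref{monad} twisted by $(1,j-2)$. We get $R^3p_*\cf(0,j)=0$ and
$R^2p_*\cf(0,j)=R^3p_*\co(1,j-2)$. Also $R^1p_*\cf(0,j)$ is the quotient of
$$p_*\co_Z(-1,j+2)=S^{j+2}W^*\otimes\co_{\Pe_1}(j+1)$$
by the ideal of the partial derivatives of $\vp$. The Jacobian ring of $\vp$ has
Hilbert function $1,2,3,2,1$, which gives the first assertion. The values of
$p_*\cf(0,j)$ for $j\le1$ follow from \eqref{quadrics} and \eqref{F}. For the rest
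we compute in three steps.

{\it Step 1: $h^0(\cf(0,j))$.} Apply $q_*$ to \eqref{monad} and \eqref{B}, twisted
by $(1,-2)$. We get
$$0\ra q_*\cf\ra\ck\ra\co_{\Pe_3}(1)^{\oplus2}\ra R^1q_*\cf\ra0 .$$
Here $\ck$ is the rank--4 bundle whose dual is the kernel of
$$\begin{pmatrix}x_1&y_1&0&x_2&y_2&0\\0&x_1&y_1&0&x_2&y_2\end{pmatrix}:
\co_{\Pe_3}(1)^{\oplus6}\ra\co_{\Pe_3}(2)^{\oplus2}.$$
The support of $R^1q_*\cf$ is $\{k\ge2\}$, which is finite by
Proposition~\ref{jump}(b). This is the expected codimension, so the
Buchsbaum--Rim complex is exact. As $\det\ck=\co_{\Pe_3}(-2)$, it gives
$$0\ra\co_{\Pe_3}(-5)^{\oplus2}\ra\ck^*(-4)\ra q_*\cf\ra0 .$$
The matrix induces an injection $S_0^6\ra S_1^2$ and surjections
$S_n^6\ra S_{n+1}^2$ for $n\ge1$. So $h^0(\cf(0,j))=0$ for $j\le3$, and for $j\ge4$
$$h^0(\cf(0,j))=6\tbinom j3-2\tbinom{j+1}3-2\tbinom{j-2}3=\tfrac13(j^3-19j)+8 .$$
By \eqref{rr}, $h^1(\cf(0,j))$ is 18 for $j=3$ and 16 for $j\ge4$.

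{\it Step 2: $h^1(\cf(i,j))$ for $i\ge1$, $j\ge3$.} The resolution
$0\ra\co(-3,-3)^{\oplus2}\ra\co(-2,-2)^{\oplus3}\ra I_Z^2\ra0$ and \eqref{ideal}
give $H^1(I_Y(i+3,j))=0$. By \eqref{F}, $H^1(\cf(i,j))=0$ for $i\ge2$, and
$H^1(\cf(1,j))=(S/\mathfrak a)_j$, where the ideal $\mathfrak a$ is the image of the
connecting maps $H^0(I_Y(4,j))\ra S_j$. It vanishes at the four vertices, because
\eqref{F} splits on the vertical lines over them. By Proposition~\ref{sections} it
contains $9-3=6$ independent quadrics. So $\mathfrak a$ is the ideal of the
vertices, and $h^1(\cf(1,j))=4$.

{\it Step 3.} Since $\cf$ is trivial on the general vertical line,
$H^0(\cf(-1,j))=0$. For $j\ge3$ the summands of $p_*\cf(0,j)$ therefore have
degrees between $-3$ and $0$, and
$$n_0=h^0(\cf(0,j)),\qquad n_3=4,\qquad n_2+2n_3=h^1(\cf(0,j)).$$
The rank $2\binom{j+3}3-2(j+2)$ determines $n_1$. For $j=2$ the sheaf is an
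extension of $\co_{\Pe_1}(1)^{\oplus3}$ by $\co_{\Pe_1}(-3)^{\oplus10}$ with
$n_0=0$ and $n_1=h^0(\ce_\vp)=3$. Rank and degree give $n_2$ and $n_3$.
\end{proof}

\section{Abelian surfaces and symmetries}

\begin{lem}\label{integral}
If the zero scheme $X$ of a section of $\ce_{\vp,\psi}$ is an integral surface,
then the corresponding form $f$ is irreducible, and $\psi=\vp\circ A_0$ for a matrix
$A_0$ of determinant $1$.
\end{lem}

\begin{proof}
$X$ lies on $f(v,a)=0$. If $f$ is reducible, then $X$ lies on $f'(v,a)=0$ for a
proper factor $f'$ of bidegree $(i,j)$. This element of $H^0(I_X(i+j,j))$ lifts to
$H^0(\cf(i+j-1,j-2))$, which is zero by \eqref{quadrics} and \eqref{F}. So $f$ is
irreducible. If $T_\vp$ and $T_\psi$ had only one common eigenvalue, then $f$ would
be a product $R(v)R'(w)$ by Proposition~\ref{sections}. So they have two, and being
traceless they have the same three distinct eigenvalues. Hence they are conjugate
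under $SO_3$.
\end{proof}

For $c\ne0$ let $e_c$ be the section of $\ce_\vp$ corresponding to $f_c$, and $X_c$
its zero scheme. It is a surface, because $\ce_\vp(-1,0)$ and $\ce_\vp(0,-1)$ have
no sections. Let $C_c\subset\Pe(V)\times\Pe(W)$ be the curve $f_c=0$.

\begin{prop}\label{net}
{\rm(a)} If two of the $c_i^2$ coincide, then $X_c$ is not integral.

\noindent{\rm(b)} Otherwise $C_c$ is an elliptic curve and $X_c$ is a fibre bundle
over $C_c$. Either the fibre is a smooth plane cubic and $X_c$ is an abelian
surface, or the fibre is a triangle.

\noindent{\rm(c)} For every $\vp$, the general $X_c$ is an abelian surface.
\end{prop}

\begin{proof}
(a) The discriminant of $f_c$ with respect to $w$ is proportional to
$\sum c_i^2R_i(v)^2$. It has four distinct roots, i.e.\ $C_c$ is smooth, exactly if
the $c_i^2$ are distinct. The Klein group acts diagonally on $C_c$ without a common
fixed point, and an integral curve of arithmetic genus 1 has at most one singular
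point. So a singular $C_c$ is not integral, and Lemma~\ref{integral} applies.

(b) Write $X,C$ for $X_c,C_c$. The blowup of $P$ along $Z$ is
$\{Av\wedge w=0\}\subset P\times\Pe(W)$, a $\Pe_2$--bundle over
$\Pe(V)\times\Pe(W)$. Let $\pi:\Pi\ra C$ be its restriction to $C$. We first show
that $X$ is an anticanonical divisor of $\Pi$.

Near a point of $Z$ take $g,z$ as in the proof of Proposition~\ref{double}, and a
frame in which $\sigma=(g,z^2)$ and $e_c=(e_1,e_2)$. Up to a unit $f_c(v,a)$ equals
$$e_1z^2-e_2g=\lambda_0z^2+\lambda_1zg+\lambda_2g^2 .$$
The $\lambda_i$ have no common zero, as $C$ contains no fibre. Also $\lambda_0|Z$ is
a unit times $f_c(v,n(b))$, which is not identically zero. For some function $h$ we
get
$$e_1=\lambda_0+hg,\qquad e_2=hz^2-\lambda_1z-\lambda_2g .$$
So $X$ does not contain $Z$, and at each point of $X\cap Z$ one of
$\lambda_1,\lambda_2$ is a unit. Hence $X\cap Z$ is a Cartier divisor on the
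Cohen--Macaulay surface $X$. Thus $X$ embeds into the blowup, and there it is a
divisor in $\Pi$. Since $X\cdot h_1h_3=6$ and $C\ra\Pe(V)$ has degree 2, the divisor
$X$ has degree 3 on the fibres. So $\pi_*\co_X=\co_C$, and $\omega_\Pi(X)$ is a
pullback from $C$. As $\omega_X=\co_X$ by adjunction on $P$, it is trivial.

Now $\Pi=\Pe(\cu)$, where $\cu$ is the kernel of the evaluation map of the line
bundle $\co_C(1,1)$ of degree 4. The bundle $\cu^*$ is globally generated of rank 3
and degree 4, and $H^0(\cu)=0$. So every indecomposable summand of $\cu^*$ has degree
greater than its rank, and there is only one. By Atiyah's classification [A],
$\Pi\simeq(C\times\Pe_2)/C[3]$, where the group of 3--torsion points acts by
translations on $C$ and by the Heisenberg representation on $\Pe_2$ (compare [CC]).
The anticanonical divisors are therefore the quotients $(C\times D)/C[3]$ with $D$
in the Hesse pencil. Such a $D$ is a triangle, or a smooth cubic on which $C[3]$ acts
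by translations. This proves (b).

(c) The forms $f_c$ have no common zero, so $I=\{(c,v,w)\mid f_c(v,w)=0\}$ is
irreducible. For a point of $I$ consider the plane $\{Av\wedge w=0\}$ in
$\{v\}\times\Pe_3$. There $a=zw$ with a linear form $z$, and $\sigma=z\sigma'$, where
$\sigma'$ vanishes only on the finite set $z=\nabla\vp(b)(w)=0$. Since
$e_c\wedge\sigma=0$ on the plane, $e_c=\Theta\sigma'$ with a cubic form $\Theta$. In
case (b), $\Theta$ vanishes on the fibre of $X_c$. The condition that $\Theta$ is zero
or a product of linear forms is closed in $I$. So it suffices to find one point of $I$
at which it fails.

Take $\vp$ as in \eqref{normal} with $\mu\ne0$, and take $c=(1,0,0)$, $w=(1,0)$ and
$v$ general. Then $f_c$ is proportional to $st\,w_1w_2$, and the plane is $a_2=0$. We
have $\Theta\ne0$, because $X_c$ is a surface. By \eqref{partial},
$\partial(st\otimes w_1w_2)=0$, and $\partial(st\otimes w_1^2)$ is proportional to
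$$3\mu x_1y_1+x_2y_2 ,$$
since $(T_\vp+2\mu)w_1^2=3\mu w_1^2+w_2^2$. Let $A$ be an invertible matrix on this
quadric. On $\Pe_1\times\{A\}$ the extension class of \eqref{F} kills $st\,a_1^2$ and
$st\,a_1a_2$. So the cubic $st\,a_1$ lifts to a section $e'$ of $\cf$ on this line,
and there $e_c$ is proportional to $a_2e'$. Consequently $\Theta$ vanishes on the
intersection of the quadric with the plane $sx_2+ty_2=0$, which is a smooth conic.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion follows from Lemma~\ref{integral} and
Proposition~\ref{net}(c), and the second is Proposition~\ref{table}. An automorphism
of $P$ preserving the isomorphism class of $\ce_\vp$ preserves $Z$. By
Proposition~\ref{double}(b) the symmetries are thus the pairs
$(g,h)\in SO_3\times SO_3$ with
$$gT_\vp g^{-1}=hT_\vp h^{-1}=\lambda T_\vp$$
for some $\lambda\in\C^*$. Those with $\lambda=1$ form the group $(\Z/2\Z)^4$. A value
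$\lambda$ occurs exactly if it permutes the eigenvalues. There are two such values for
harmonic $\vp$, three for equianharmonic $\vp$, and one otherwise.
\end{proof}

\begin{rem}
(i) Lange's bundles are stable [L2, Proposition 3.1], so they are the translates of
the $\ce_\vp$. These form a locus of dimension $12+7=19$ in $M_4$.

(ii) For $\ce_\vp$ the bundle $\cf$ is trivial on the general line of both kinds, and
$H^0(\cf)=0$. So it is stable for {\it every} polarization; the restriction in
[L2, Remark 3.3] is not necessary.

(iii) We have $H^1(I_{X_c})=H^1(\cf(-1,-2))=0$. So $H^0(\co_{X_c})=\C$, and $X_c$
determines the bundle and the section up to a scalar. The abelian surfaces $X_c$ and
their translates thus form an irreducible family of dimension 21, with three
parameters modulo $\Aut(P)$. This is one more than the count in the introduction of
[L2].

(iv) By (iii) every $X_c$ has finite stabilizer in $\Aut(P)$. But the closure of the
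family in the Hilbert scheme contains a point fixed by a Borel subgroup. So not every
degeneration is the zero scheme of a section of one of Lange's bundles, which answers
the question in [L2, Problem (5)].
\end{rem}

\section{Problems}

(1) {\bf Unstable bundles:} Can the assumption $H^0(\ce(-1,-2))=0$ in Theorem A be
dropped? We have not decided this. A bundle violating it would not be stable for any
polarization.

\medskip\noindent
(2) {\bf Other degrees:} For $d\ne4$ we only know that $M_d$ is open in the moduli
space. Is it the whole space?

\medskip\noindent
(3) {\bf The discriminant:} Find the equation of the set of those $c$ for which $X_c$
is a bundle of triangles.

\vspace{1cm}\noindent{\bf Literature:}
\begin{itemize}
\item[{[A]}] {\bf M. F. Atiyah:} {\it Vector bundles over an elliptic curve};
Proc. London Math. Soc. 7 (1957), 414--452.
\item[{[AR]}] {\bf M. F. Atiyah, E. Rees:} {\it Vector bundles on projective
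3-space}; Invent. Math. 35 (1976), 131--153.
\item[{[CC]}] {\bf F. Catanese, C. Ciliberto:} {\it Symmetric products of elliptic
curves and surfaces of general type with $p_g=q=1$}; J. Algebraic Geom. 2 (1993),
389--411.
\item[{[DS]}] {\bf W. Decker, F.-O. Schreyer:} {\it On the uniqueness of the
Horrocks--Mumford bundle}; Math. Ann. 273 (1986), 415--443.
\item[{[E]}] {\bf L. Ein:} {\it Generalized null correlation bundles};
Nagoya Math. J. 111 (1988), 13--24.
\item[{[GH]}] {\bf Ph. Griffiths, J. Harris:} {\it Principles of Algebraic Geometry};
Wiley 1978.
\item[{[H]}] {\bf R. Hartshorne:} {\it Stable vector bundles of rank 2 on $\Pe^3$};
Math. Ann. 238 (1978), 229--280.
\item[{[Hu]}] {\bf K. Hulek:} {\it Abelian surfaces in products of projective spaces};
Lecture Notes in Math. 1417, Springer 1990, 129--137.
\item[{[L1]}] {\bf H. Lange:} {\it Abelian surfaces in $\Pe_1\times\Pe_3$};
Arch. Math. 63 (1994), 80--84.
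\item[{[L2]}] {\bf H. Lange:} {\it A vector bundle of rank 2 on $\Pe_1\times\Pe_3$};
arXiv:alg-geom/9506021.
\item[{[La]}] {\bf S. G. Langton:} {\it Valuative criteria for families of vector
bundles on algebraic varieties}; Ann. of Math. 101 (1975), 88--110.
\item[{[S]}] {\bf G. K. Sankaran:} {\it Abelian surfaces in toric 4-folds};
arXiv:math/9804107.
\end{itemize}
\end{document}
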